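# Exact solution for the dispersive transport of a charge packet through saturable traps along an insulating layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve exactly the multiple-trapping equations for a drifting charge packet when each trap holds at most one carrier. The traps share a capture cross-section $\sigma$. Their energies, their initial occupancy and the deposited charge are arbitrary. If $M$ is the charge lying downstream of a point, multiplying the densities by $e^{\sigma M}$ turns the saturating problem into the linear Scher–Montroll problem. This gives closed formulas for two effects seen qualitatively by Electrostatic Force Microscopy: dispersive spreading, and the enhancement of transport by trap saturation. We obtain a superposition law for two deposits that is independent of the trap spectrum, all long-time moments at any filling, and a sharp threshold above which the maximum of the packet moves. Two-sided bounds control leakage, unequal cross-sections, non-uniform fields and diffusion.

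## 1. Introduction

Gate oxides and passivation layers store stray charge in traps, and a device stays reliable only while that charge stays in place. Since traps are finite in number, a dense packet fills the deep ones and leaves shallower ones to the carriers that follow. This raises a practical question: by how much does charge already in a layer speed up further charge? Lambert *et al.* [1] used an Electrostatic Force Microscope (EFM) to follow packets along silicon dioxide under a lateral field. A second deposit drifted more than the first, which they attributed to the saturation of deep traps. Later probe experiments with buried electrodes have also extracted mobilities from such profiles [2].

A second question is fundamental: what does the shape of a packet reveal about the transport regime? Ref. [1] answered it qualitatively and called for the higher moments of the profile. For independent carriers these follow from the theory of Scher and Montroll [3] and its multiple-trapping and fractional forms [4,5]. That theory is linear, so it cannot describe saturation.

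Trap filling has been treated by demarcation-energy arguments [6], approximate transport equations [7] and nonlinear fractional equations [8]. Exact packets are known in two limits. For a single release rate, Thomas linearized the equivalent ion-exchange problem by an exponential substitution [9], which reappears in the stochastic six-vertex model [10]. For traps in local equilibrium, the profile is known from contaminant transport [11]. Dispersive transport needs a broad spectrum of release rates out of equilibrium, and belongs to neither limit.

Our strategy is to show that Thomas's substitution survives an arbitrary spectrum. The substitution is his. To our knowledge, this extension and the laws derived from it are new. The work is theoretical, and no measurement or simulation is reported.

## 2. Theoretical apparatus

Consider one line of the applied field $E$, with coordinate $x$. Free carriers have density $n\ge0$ and drift at velocity $v>0$. The traps are described by a finite measure $dN$ on their release rates $\nu\le\nu_0$, and by their occupancy $f(x,\nu,t)\in[0,1]$. The rate equations are

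$$
\partial_t f=\sigma vn\,(1-f)-\nu f,\qquad \partial_t q+v\,\partial_x n=0,\qquad q=n+\int f\,dN. \tag{1}
$$

We take the EFM signal to be proportional to $q$, as in [1]. Define

$$
M(x,t)=\int_x^\infty q\,dy,\qquad Q=M(-\infty,t),\qquad \Lambda=\sigma Q .
$$

The filling parameter $\Lambda$ is the number of deposited carriers per capture cross-section. Initial data are smooth and compactly supported. A *free deposit* is one for which the traps are initially empty; its initial $M$ is written $M_0$.

Dropping the factor $1-f$ gives the usual linear model,

$$
\partial_t\tilde f=\sigma v\tilde n-\nu\tilde f,\qquad \partial_t\tilde q+v\,\partial_x\tilde n=0,\qquad \tilde q=\tilde n+\int\tilde f\,dN. \tag{2}
$$

It describes independent carriers, each captured at rate $\sigma\,dN$ per unit length and held for an exponential time of rate $\nu$. Let $X_t$ be the displacement of one such carrier, initially free, and let $T_x$ be its time of passage beyond $x\ge0$. Since $T_x$ is $x/v$ plus a compound Poisson sum,

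$$
\mathbb E\,e^{-pT_x}=e^{-x\varphi(p)},\qquad \varphi(p)=\frac pv+\sigma\int\frac{p\,dN}{p+\nu}. \tag{3}
$$

We write $S(x,t)=\mathbb P(X_t>x)$, which equals $\mathbb P(T_x<t)$ for $x\ge0$.

**Theorem 1.** *The map*

$$
(\tilde n,\tilde f)=e^{\sigma M}\,(n,f) \tag{4}
$$

*takes solutions of (1) to solutions of (2). Its inverse is given by $e^{\sigma M}=1+\sigma\tilde M$, where $\tilde M=\int_x^\infty\tilde q\,dy$.*

*Proof.* Conservation of charge gives $\partial_tM=vn$. Hence $W=e^{\sigma M}$ satisfies

$$
\partial_tW=\sigma v\tilde n,\qquad \partial_xW=-\sigma\tilde q. \tag{5}
$$

Equating the mixed derivatives gives the conservation law in (2). Moreover,

$$
\partial_t(Wf)=\sigma v\tilde n f+\sigma v\tilde n(1-f)-\nu Wf=\sigma v\tilde n-\nu\tilde f .
$$

The nonlinear terms cancel for every $\nu$ separately. Since $W\to1$ as $x\to+\infty$, (5) gives $W=1+\sigma\tilde M$.

Conversely, take a non-negative solution of (2) and put $W=1+\sigma\tilde M$. Then (5) holds. With $(n,f)=(\tilde n,\tilde f)/W$ and $M=\sigma^{-1}\ln W$, we get $\partial_tM=vn$, $\partial_xM=-q$ and $\partial_tf=\sigma vn-\nu f-\sigma vnf$, which is (1). This last equation keeps $f$ in $[0,1]$ if it starts there. ∎

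The proof also holds when $dN$ depends on $x$. Below, the layer is homogeneous.

## 3. Theoretical results and interpretation

Consider first one free deposit. In the linear model $\tilde M(x,t)=\mathbb E\,\tilde M(x-X_t,0)$, so Theorem 1 gives

$$
e^{\sigma M(x,t)}=\mathbb E\,e^{\sigma M_0(x-X_t)}. \tag{6}
$$

For a narrow deposit at the origin this becomes

$$
\boxed{\ \frac{M(x,t)}{Q}=F_\Lambda\big(S(x,t)\big),\qquad F_\Lambda(S)=\frac1\Lambda\ln\!\big[1+(e^\Lambda-1)S\big].\ } \tag{7}
$$

For a deposit contained in $[0,d]$, (6) gives

$$
F_\Lambda(S(x,t))\le M/Q\le F_\Lambda(S(x-d,t)). \tag{8}
$$

When traps never release, (7) has the form of the Frantz–Nodvik law for a saturable medium [12].

Write $F_\Lambda(S)=\Lambda^{-1}k(\Lambda)$, where $k$ is the cumulant generating function of a Bernoulli variable of mean $S$. For $0<S<1$ we have $0<k''\le1/4$. Therefore

$$
0<\partial_\Lambda F_\Lambda=\Lambda^{-2}\int_0^\Lambda u\,k''(u)\,du\le\tfrac18,\qquad F_0(S)=S. \tag{9}
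$$

Saturation thus increases the fraction of charge beyond every point that the packet straddles.

Equation (7) also shows how to analyse images. The quantity $(e^{\sigma M}-1)/(e^{\sigma Q}-1)$ is the same function $S(x,t)$ for narrow deposits of every size. The profile whose moments obey the linear theory is $q\,e^{\sigma M}$.

We turn to the double deposit of [1]. A faster second packet does not by itself establish saturation, because dispersive transport ages [13]. In the linear theory with exponent $\alpha<1$, a packet of age $t_a$ advances during a further time $t$ in proportion to $(t_a+t)^\alpha-t_a^\alpha$, which is less than $t^\alpha$. The following law separates the two effects.

**Theorem 2.** *Suppose that at some instant a packet $A$, of charge $Q_A$, lies entirely downstream of a packet $B$. Their shapes, ages and occupancies are arbitrary. Let $M_A$ and $M_B$ describe the later evolution of each packet alone, and $M_{AB}$ that of both together. Then at every later time and every point,*

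$$
M_{AB}-M_A-M_B=\frac1\sigma\ln\!\Big[1+\big(e^{\sigma(Q_A-M_A)}-1\big)\big(1-e^{-\sigma M_B}\big)\Big]\ \ge 0. \tag{10}
$$

*Proof.* At that instant, $M_{AB}=M_A$ on the support of $A$, and $M_{AB}=Q_A+M_B$ on the support of $B$. The transformed state is therefore $\tilde A+e^{\sigma Q_A}\tilde B$. This relation persists because (2) is linear. Hence

$$
e^{\sigma M_{AB}}=e^{\sigma M_A}+e^{\sigma Q_A}\big(e^{\sigma M_B}-1\big).
$$

Dividing by $e^{\sigma(M_A+M_B)}$ gives (10). ∎

The excess (10) is strictly positive wherever part of $A$ lies behind $x$ and part of $B$ lies ahead. It vanishes in any linear theory, with or without ageing. The trap spectrum, the velocity and the time do not appear in it explicitly.

With $y=Q_A-M_A$, the right side of (10) equals $y\,F_{\sigma y}(1-e^{-\sigma M_B})$. By (9), it increases strictly with $\sigma$ when $y,M_B>0$. Three images ($A$, $B$ and both) therefore determine $\sigma$, in the units of the signal, from one such point. All other points and times then test the model with no free parameter.

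We next compute the moments requested in [1]. Take an exponential band tail,

$$
dN=N_t\,\alpha\,\nu_0^{-\alpha}\nu^{\alpha-1}d\nu\quad(0<\nu<\nu_0,\ 0<\alpha<1),\qquad
\ell(t)=\frac{\sin\pi\alpha}{\pi\alpha}\,\frac{(\nu_0t)^\alpha}{\sigma N_t}.
$$

Let $Y$ be the positive stable variable with $\mathbb E e^{-pY}=e^{-p^\alpha}$, and let $G(z)=\mathbb P(Y^{-\alpha}>z)$. Put $\eta=1/(1-\alpha)$ and $b=(1-\alpha)\alpha^{\alpha\eta}$. We use three published facts.

1. The density $w=-G'$ is positive and equals $\sum_{k\ge0}(-z)^k/[k!\,\Gamma(1-\alpha-k\alpha)]$. Its moments are $k!/\Gamma(1+k\alpha)$ (see [14]).
2. As $z\to\infty$, $-\ln G(z)\sim bz^\eta$. This is de Bruijn's Tauberian theorem applied to $e^{-p^\alpha}$ [15].
3. The function $w$ is log-concave if and only if $\alpha\le0.771667\ldots$ [14, Theorem B].

**Theorem 3.** *For a free deposit, as $t\to\infty$, $M(z\ell,t)/Q\to F_\Lambda(G(z))$ for $z>0$. The limiting profile is*

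$$
h(z)=\frac{e^\Lambda-1}{\Lambda}\,\frac{w(z)}{1+(e^\Lambda-1)G(z)}. \tag{11}
$$

*(a) For every integer $k\ge1$, $\langle x^k\rangle\sim m_k(\Lambda)\,\ell(t)^k$, where*

$$
m_k(\Lambda)=k\int_0^\infty z^{k-1}F_\Lambda(G(z))\,dz .
$$

*This coefficient increases strictly with $\Lambda$, starting from $k!/\Gamma(1+k\alpha)$.*

*(b) Let $z_\Lambda=(\Lambda/b)^{1-\alpha}$. As $\Lambda\to\infty$,*

$$
F_\Lambda(G(z_\Lambda y))\to\max(0,1-y^\eta),\qquad m_k(\Lambda)\sim\frac{z_\Lambda^k}{1+k(1-\alpha)}. \tag{12}
$$

*(c) For $\alpha<1/2$, $h$ is unimodal. Its maximum lies at the origin if and only if*

$$
\Lambda\le\Lambda_c=-\ln\!\left[1-\frac{\Gamma(1-\alpha)^2}{\Gamma(1-2\alpha)}\right]. \tag{13}
$$

*For $\alpha\ge1/2$, the maximum lies away from the origin for every $\Lambda>0$.*

*Proof.* Since $\int_0^\infty u^{\alpha-1}du/(1+u)=\pi/\sin\pi\alpha$, (3) gives $\ell(t)\varphi(p/t)\to p^\alpha$. Thus $T_{z\ell}/t$ converges in law to $z^{1/\alpha}Y$, and $S(z\ell,t)\to G(z)$. The limit follows from (8), and (11) by differentiation.

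(a) Markov's inequality gives $S(x,t)\le e^{1-x\varphi(1/t)}$, so $S(z\ell,t)\le e^{1-z/2}$ for large $t$. Also $F_\Lambda(S)\le(e^\Lambda-1)S/\Lambda$. Dominated convergence in (8) gives the moments, and (9) gives their monotonicity.

(b) By fact 2, $G(z_\Lambda y)=\exp[-\Lambda y^\eta(1+o(1))]$, which gives the pointwise limit. Optimizing $\mathbb P(Y<u)\le e^{pu-p^\alpha}$ over $p$ gives $G(z)\le e^{-bz^\eta}$. Hence $F_\Lambda(G(z_\Lambda y))\le\min(1,e^{1-y^\eta})$ for $\Lambda\ge1$. Dominated convergence gives the moments.

(c) Put $u=h'/h$. From (11), $u=w'/w+\Lambda h$, and so $u'=(\ln w)''+\Lambda hu$. For $\alpha<1/2$, fact 3 shows that $u\exp(-\Lambda\int_0^zh)$ is non-increasing. So $u$ changes sign at most once, from positive to negative, and the maximum is at the origin exactly when $u(0)\le0$. By fact 1,

$$
u(0)=\frac{1-e^{-\Lambda}}{\Gamma(1-\alpha)}-\frac{\Gamma(1-\alpha)}{\Gamma(1-2\alpha)} .
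$$

This gives (13). The threshold is finite because $\Gamma$ is strictly log-convex. For $\alpha\ge1/2$ we have $1/\Gamma(1-2\alpha)\le0$, so $u(0)>0$. ∎

Saturation therefore leaves the time exponent unchanged, and multiplies the displacement by a factor that grows as $\Lambda^{1-\alpha}$. The limit (12) is the known local-equilibrium profile [11]. Formula (11) gives the whole crossover between it and the Scher–Montroll profile. Three consequences bear on experiments.

First, the width is proportional to the mean at every filling, including the local-equilibrium limit. That proportionality therefore does not prove a lack of thermalisation. The ratio of width to mean passes from

$$
\sqrt{\frac{2\Gamma(1+\alpha)^2}{\Gamma(1+2\alpha)}-1}\quad(\Lambda\to0)\qquad\text{to}\qquad\frac{1-\alpha}{\sqrt{3-2\alpha}}\quad(\Lambda\to\infty).
$$

For $\alpha=1/2$ these values are $0.76$ and $0.35$. A linear analysis of the latter would return $\alpha\approx0.88$.

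Second, for $\alpha<1/2$ the maximum of the limiting profile is pinned below $\Lambda_c$, although the mean advances. Above $\Lambda_c$ it moves as $t^\alpha$. For example, $\Lambda_c\approx1.88$ at $\alpha=1/4$. Both a fixed and a moving maximum were reported in [1].

Third, the apparent mobility $\langle x\rangle/Et$ varies as $m_1(\Lambda)\,t^{\alpha-1}$, so it is not a material constant. The value $0.15\ \mathrm{cm^2V^{-1}s^{-1}}$ quoted in [1] cannot in any case describe the packet as a whole. At the quoted $10^4\ \mathrm{V\,m^{-1}}$, it would carry the charge across the $10\ \mu\mathrm m$ electrode gap in less than $0.1$ ms.

Real packets also leak to the substrate. Ref. [1] assumed that this loss decouples from the lateral motion. We now bound the resulting error, together with those of our other simplifications. With the flux $j=vn$, replace (1) by

$$
\partial_tf=\sigma j(1-f)-(\beta\nu+\gamma)f,\qquad \partial_tq+\partial_xj=-\gamma q. \tag{14}
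$$

Here $\gamma(t)\ge0$ is a loss rate common to all carriers. Traps are now labelled by $(\sigma,\nu)$, with $\sigma_-\le\sigma\le\sigma_+$. The velocity $v(x,t)\in[v_-,v_+]$ and the barrier-lowering factor $\beta(x,t)\in[\beta_-,\beta_+]$ are arbitrary positive functions. They may depend on the packet's own field.

Let $r(t)=Q(t)/Q(0)=\exp(-\int_0^t\gamma)$. Let $X^\pm$ be the linear carriers with velocities $v_\pm$, release rates $\beta_\pm\nu$ and capture rate $\sigma\,dN$ per unit length.

**Theorem 4.** *For a free deposit evolving under (14), with $s_-=\sigma_-r(t)$ and $s_+=\sigma_+$,*

$$
\frac1{s_-}\ln\mathbb E\,e^{s_-M_0(x-X^-_t)}\ \le\ \frac{M(x,t)}{r(t)}\ \le\ \frac1{s_+}\ln\mathbb E\,e^{s_+M_0(x-X^+_t)}. \tag{15}
$$

*Proof.* Fix a final time $t_1$ and a constant $s>0$. Define $(\tilde n,\tilde f,\tilde j)=e^{sM/r}(n,f,j)/r$. The computation of Theorem 1 now gives

$$
\partial_t\tilde q+\partial_x\tilde j=0,\qquad \partial_t\tilde f=\sigma\tilde j-\beta\nu\tilde f+(s-\sigma r)\,\tilde jf/r,\qquad 1+s\tilde M=e^{sM/r}.
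$$

Take a linear reference carrier with constants $\bar v,\bar\beta$, and a smooth non-decreasing step function $\chi$. Let $U(y,t)$ be the expectation of $\chi$ at the carrier's position at time $t_1$, given that it is free at $(y,t)$. Let $U_*$ be the same for a carrier in a given trap. The backward equations are

$$
\partial_tU+\bar v\Big[\partial_yU+\int\sigma(U_*-U)\,dN\Big]=0,\qquad \partial_tU_*=\bar\beta\nu\,(U_*-U).
$$

Paths never move backwards, and a trapped carrier is a delayed free one. Hence $\partial_tU\le0$ and $U_*\le U$.

Put $I(t)=\int(\tilde nU+\int\tilde fU_*\,dN)\,dy$. Integration by parts gives

$$
\frac{dI}{dt}=\int\!\Big\{\Big(1-\frac v{\bar v}\Big)\tilde n\,\partial_tU+\int\!\Big[(\beta-\bar\beta)\nu\tilde f-(s-\sigma r)\frac{\tilde jf}{r}\Big](U-U_*)\,dN\Big\}dy .
$$

For $(\bar v,\bar\beta,s)=(v_+,\beta_+,\sigma_+)$, every term is non-positive. For $(v_-,\beta_-,\sigma_-r(t_1))$, every term is non-negative on $[0,t_1]$.

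Finally let $\chi$ tend to the indicator of $y>x$. Then $I(t_1)\to\tilde M(x,t_1)$ and $I(0)\to\mathbb E\,\tilde M(x-X^\pm_{t_1},0)$. Comparing these two values gives (15). ∎

If leakage is the only correction, a narrow deposit satisfies

$$
F_{\sigma Q(t)}(S)\le M/Q(t)\le F_{\sigma Q(0)}(S).
$$

By (9), the decoupling assumption then misestimates the normalized cumulative profile by at most $\sigma[Q(0)-Q(t)]/8$.

It remains to restore diffusion. Keep the trap equation of (1), and write

$$
\partial_tq+v\,\partial_xn-D\,\partial_x^2n=g,\qquad \lambda=D/v=k_BT/eE,
$$

where $g\ge0$ injects free carriers into an initially empty layer. We consider bounded solutions that decay rapidly in $x$.

**Theorem 5.** *(a) For any two deposits, at any places and times, the total displacement of the carriers is at least the sum of the totals for each deposit alone. The cross-sections may be unequal.*

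*(b) Let the cross-sections be equal, and let one free deposit lie in $[0,d]$. There is an absolute constant $c$ such that, for every spectrum and all $L\ge d$, $x\ge0$, $t>0$,*

$$
F_\Lambda(S(x+2L,t))-\varepsilon\le\frac{M(x,t)}Q\le F_\Lambda(S(x-3L,t))+\varepsilon, \tag{16}
$$

$$
\varepsilon=c\,(1+\Lambda)\,\frac{\lambda(x+2L+\lambda)}{L^2}+e^{-L/\lambda}.
$$

*Here $S$ is the diffusion-free function of Section 2. In particular, the limiting profile (11) holds for every $D$.*

*Proof.* Let $P=v\int_0^tn\,dt'$. Functions are extended to $t<0$ by their initial values. Solving the trap equation gives

$$
\int f\,dN=R[P]:=\int dN\ \mathbb E_\tau\Big[1-e^{-\sigma\{P(t)-P(t-\tau)\}}\Big],
$$

where $\tau$ is exponential with rate $\nu$. Integrating the conservation law in time gives

$$
\mathcal N[P]:=v^{-1}\partial_tP+\partial_xP-\lambda\,\partial_x^2P+R[P]=\int_0^tg\,dt' .
$$

We first prove a comparison principle. Let $P_1,P_2$ be non-decreasing in $t$ and grow at most linearly in $x$. Suppose that $Z=P_1-P_2$ is bounded below on finite time intervals, that $Z\ge0$ initially, and that $\mathcal N[P_1]\ge\mathcal N[P_2]$. We claim that $Z\ge0$.

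By the mean value theorem,

$$
R[P_1]-R[P_2]=\int dN\,\mathbb E_\tau\big[\kappa\{Z(t)-Z(t-\tau)\}\big],\qquad 0\le\kappa\le\sigma .
$$

Put $C=\int\sigma\,dN$ and $\bar\kappa=\int dN\,\mathbb E_\tau\kappa\le C$. Let $\zeta(t)$ be the supremum of $\max(-Z,0)$ over all $x$ and all times up to $t$. Then

$$
\big(v^{-1}\partial_t+\partial_x-\lambda\partial_x^2+C\big)Z\ \ge\ (C-\bar\kappa)Z+\int dN\,\mathbb E_\tau[\kappa Z(t-\tau)]\ \ge\ -C\zeta(t).
$$

The operator on the left has a positive, damped heat kernel. Hence $\zeta(t)\le vC\int_0^t\zeta$, and Gronwall's lemma gives $\zeta=0$.

(a) The function $1-e^{-u}$ is subadditive for $u\ge0$. So $\mathcal N[P_A+P_B]\le\mathcal N[P_A]+\mathcal N[P_B]=\mathcal N[P_{AB}]$, and $P_{AB}\ge P_A+P_B$. Since $\frac{d}{dt}\int xq=v\int n+\int xg$, the total displacement is $\int P\,dx$, and (a) follows.

(b) Put $V_0(x)=\int_0^\infty M_0(x+\lambda\xi)e^{-\xi}d\xi$ and $V=P+V_0$. Since $V_0-\lambda V_0'=M_0$, we have $\mathcal N[V]=0$ and $M=V-\lambda\partial_xV$. Thus $V(x,t)=\int_0^\infty M(x+\lambda\xi,t)e^{-\xi}d\xi$. As $M$ is non-increasing in $x$,

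$$
V(x,t)\le M(x,t)\le V(x-L,t)+Qe^{-L/\lambda}. \tag{17}
$$

Let $K(x,t)$ be the diffusion-free solution (6) for a deposit of charge $Q$ with a fixed smooth shape rescaled to $[0,L]$. Then $\mathcal N[K]=-\lambda\partial_x^2K$, and $K=Q$ for $x\le0$. Differentiating (6) twice gives

$$
|\partial_x^2K|\le\sup|K_0''|+\sigma\sup|K_0'|^2\le c\,Q(1+\Lambda)/L^2 .
$$

Put $\delta=cQ(1+\Lambda)\lambda/L^2$. Define $\theta(x)=\delta(x+\lambda)$ for $x\ge0$ and $\theta(x)=\delta\lambda e^{x/\lambda}$ for $x\le0$. This function is $C^1$, and $\theta'-\lambda\theta''$ equals $\delta$ for $x>0$ and $0$ for $x<0$. Adding a time-independent function does not change $R$. Hence $\mathcal N[K+\theta]\ge0\ge\mathcal N[K-\theta]$.

Initially, $K_0(x+2L)-Qe^{-L/\lambda}\le V_0(x)\le K_0(x-L)$. The comparison principle gives

$$
(K-\theta)(x+2L,t)-Qe^{-L/\lambda}\le V(x,t)\le(K+\theta)(x-L,t).
$$

Combining this with (17), and with (8) applied to $K$, proves (16).

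For the exponential tail, take $x=z\ell$ and $L=(\lambda\ell^2)^{1/3}$. Both $L/\ell$ and $\varepsilon$ are then $O((\lambda/\ell)^{1/3})$, which tends to zero. ∎

## 4. Conclusion

Dispersive drift through saturable traps with a common cross-section is exactly solvable for any trap spectrum. The two qualitative observations of [1] become quantitative laws. The enhancement produced by another deposit is given by (10), which ageing cannot mimic. The shape and all long-time moments of a packet are given by (11) and Theorem 3, at any filling.

These are results about mean-field multiple trapping, and they do not cover direct hopping between traps. Theorems 4 and 5 treat their corrections separately, and Theorem 4 requires that the total field never reverse.

We have not fitted the data of [1]. At the field quoted there, $\lambda\approx2.6\ \mu\mathrm m$ at room temperature, which exceeds the observed displacements. In that regime Theorem 5(a) gives the sign of the enhancement, but the closed formulas are not quantitatively valid. They require displacements well above $\lambda$, which is about $26$ nm at $10^6\ \mathrm{V\,m^{-1}}$. At such fields, with deposits weak enough not to reverse the field, three EFM images would suffice to test (10).

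## References

[1] J. Lambert, G. de Loubens, T. Mélin, C. Guthmann and M. Saint-Jean, arXiv:cond-mat/0312471.

[2] F. Mortreuil *et al.*, J. Phys. D **50**, 175302 (2017); hal-02324315.

[3] H. Scher and E. W. Montroll, Phys. Rev. B **12**, 2455 (1975).

[4] J. Noolandi, Phys. Rev. B **16**, 4466 (1977).

[5] R. T. Sibatov and V. V. Uchaikin, arXiv:1310.0415.

[6] J. Orenstein and M. Kastner, Phys. Rev. Lett. **46**, 1421 (1981).

[7] V. R. Nikitenko and A. Yu. Kudrov, Fiz. Tekh. Poluprovodn. **51**, no. 2 (2017), doi:10.21883/FTP.2017.02.44098.8166.

[8] S. Fedotov, arXiv:1304.2519; P. Straka and S. Fedotov, arXiv:1404.6869.

[9] H. C. Thomas, J. Am. Chem. Soc. **66**, 1664 (1944).

[10] A. Borodin and V. Gorin, arXiv:1803.09137.

[11] R. E. Grundy, C. J. van Duijn and C. N. Dawson, Q. J. Mech. Appl. Math. **47**, 69 (1994).

[12] L. M. Frantz and J. S. Nodvik, J. Appl. Phys. **34**, 2346 (1963).

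[13] E. Barkai and Y.-C. Cheng, J. Chem. Phys. **118**, 6167 (2003).

[14] R. A. C. Ferreira and T. Simon, arXiv:2212.07974.

[15] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), §4.12.
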